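\documentclass[onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Dressing a confined atom: a universal law for the virtual photon cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of a confined atom coupled to the electromagnetic vacuum in the electric-dipole approximation, in three dimensions and without assuming weak coupling. For harmonic binding we give the normalized state and its photon-number distribution in closed form. For general binding we prove that the best approximation to the ground state using $M$ field modes has infidelity $\exp[-2\pi\sqrt{2M}+O(\ln M)]$, and that the photon number in the $M$th most occupied mode obeys the same law. The leading term does not depend on the atom, the coupling strength or the cutoff. We give explicit modes, the same for every atom, that attain it.
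\end{abstract}
\maketitle

\section{Introduction}

An atom in its ground state carries with it a cloud of virtual photons. This cloud underlies the Lamb shift and the Casimir-Polder force, and its properties have been explored at length in non-relativistic quantum electrodynamics, for the most part by perturbation theory \cite{CPP}. By a dressed atom we shall mean the ground state of the complete atom-field system.

Exact results have come mainly from the Lorentz model, in which the electron is bound harmonically. Barnett, Cresser and Croke \cite{BCC} treated a one-dimensional version. They specified the ground state as the vacuum of a set of dressed operators, calculated its moments, and suggested that many of its qualitative features should survive for real atoms. The three-dimensional harmonic Hamiltonian can also be diagonalized \cite{vanKampen,Arai,MSU}, and for related oscillator models the dressed vacuum has been written as the exponential of a quadratic form in the bare creation operators \cite{Antoniou,Karpov}. All of these solutions rely on linear equations of motion. For other binding potentials there are theorems on the existence and uniqueness of the ground state and on its photon number \cite{BFS,Spohn,Gerard,Betz}, as well as convergent constructions at weak coupling \cite{BFP}.

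We ask here which modes of the field the cloud occupies, and how strongly. The corresponding question for fermions is central to the theory of quantum impurities. Bravyi and Gosset \cite{BG} obtained an exponentially decreasing upper bound on the orbital occupations for a gapped bath, and occupation bounds are at the heart of recent polynomial-time algorithms \cite{Arunachalam,Jiang}. Trowbridge \cite{Trowbridge} has given explicit orbitals for the gapped case. It is also known that of order $\ln^2(1/\epsilon)$ auxiliary modes reproduce the correlation function of a smooth free bath to accuracy $\epsilon$ \cite{Huang,Trowbridge}, and that this order can be necessary when there is no gap \cite{Trowbridge}. We know of no earlier determination of the sharp decay law in the interacting ground state of an atom and a gapless field.

Our main result, Eq.~(\ref{main}), supplies this law through matching upper and lower bounds. It requires neither harmonic binding nor weak coupling. We first complete the solution for the Lorentz atom, in which the mechanism can be seen directly.

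\section{The confined atom}
\label{sec:model}

We set $\hbar=1$ and fix an arbitrary unit of frequency. In the electric-dipole approximation each Cartesian component of the dipole couples to a single continuum of modes labelled by frequency \cite{BCC}. The three continua are independent, because the angular average of the transverse projector is $\frac23\delta_{ik}$, and all other modes remain empty. We therefore consider
\begin{equation}
\label{H}
H=H_A+H_f+\sum_{i=1}^r d_i\int_0^\infty g(\omega)\,[b_i(\omega)+b_i^\dagger(\omega)]\,d\omega ,
\qquad
H_f=\sum_{i=1}^r\int_0^\infty\omega\, b_i^\dagger(\omega)b_i(\omega)\,d\omega ,
\end{equation}
with $[b_i(\omega),b_k^\dagger(\omega')]=\delta_{ik}\delta(\omega-\omega')$. Here $H_A$ and the self-adjoint dipole components $d_i$ act on the atom. In free space, with the cutoff used in \cite{BCC}, we have $r=3$ and
\begin{equation}
\label{free}
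g^2(\omega)=\frac{\omega^3e^{-\omega/\omega_c}}{6\pi^2\varepsilon_0c^3}.
\end{equation}
From here on $c$ and $C$ denote positive constants, which may depend on the Hamiltonian and may change from line to line. We write $d^2=\sum_id_i^2$ and $\kappa=\int g^2\omega^{-1}d\omega$, and make three assumptions.

(i) The coupling $g$ is non-negative and, for some $s>1$, satisfies $g^2\le C\omega^se^{-\omega/\omega_c}$ for all $\omega$ and $g^2\ge c\,\omega^s$ for small $\omega$. Free space corresponds to $s=3$.

(ii) The atom is confined and stable. By this we mean that $H_A$ has compact resolvent and that $H_A-(1+\eta)\kappa d^2$ is bounded below for some $\eta>0$.

(iii) The ground state of $H$ is non-degenerate and its static polarizability tensor is invertible.

Completing the square shows that the interaction is bounded in magnitude, as a quadratic form, by $\vartheta H_f+\kappa d^2/\vartheta$ for any $\vartheta>0$. The choice $\vartheta=(1+\eta)^{-1/2}$ makes the relative bound less than unity. Hence (\ref{H}) defines a self-adjoint operator and, with the energy origin chosen so that $H_A\ge0$,
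\begin{equation}
\label{form}
d^2+H_A+H_f\le C(L+1),\qquad L=H-E,
\end{equation}
where $E$ is the lowest energy. The existence of a ground state $\Psi$ and the finiteness of its polarizability follow from (i) and (ii), as shown in Appendix \ref{app:upper}.

These assumptions are mild. The complete dipole Hamiltonian contains the self-energy $\kappa d^2$, which we regard as part of $H_A$. Condition (ii) then holds at every coupling strength for a Coulomb atom placed in a harmonic trap, however weak. It also holds for any atom with finitely many levels. For one spinless electron in such a potential (iii) is automatic. The ground state is unique by the Perron-Frobenius argument \cite{BFS,Spohn}, and the polarizability could vanish along some direction only if $\Psi$ were an eigenvector of that component of the position. For a many-electron atom or a molecule, which may be anisotropic or polar, non-degeneracy remains a hypothesis.

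\section{Dressing a confined atom: what to expect}

It is helpful to begin with a heuristic argument, on which none of the later proofs depends. At frequencies far below its resonances an atom responds through its static polarizability $\alpha$, so that its interaction energy is $-\alpha/2$ times the square of the field. To first order, this creates photon pairs with amplitude
\begin{equation}
\label{pair}
\alpha\,\frac{g(\omega)g(\omega')}{\omega+\omega'}\;\propto\;\frac{(\omega\omega')^{s/2}}{\omega+\omega'} .
\end{equation}
The eigenfunctions of this kernel are the modes in which the pairs appear, and the squares of its eigenvalues are their occupations.

In the variable $u=-\ln\omega$, the kernel $1/(\omega+\omega')$ acts as a convolution with Fourier transform $\pi/\cosh\pi k$. A wave packet centred at $u>0$ with wavenumber $k$ should then have an eigenvalue of roughly $e^{-su-\pi|k|}$. The eigenvalues greater than $e^{-\Lambda}$ correspond to a triangle of area $\Lambda^2/\pi s$ in the $(u,k)$ plane. Allowing an area $2\pi$ for each mode gives $n=\Lambda^2/2\pi^2s$ of them. We expect, therefore, that the $n$th mode of each continuum contains about $e^{-2\Lambda}$ photons, where
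\begin{equation}
\label{Lambda}
\Lambda=\pi\sqrt{2sn}.
\end{equation}
The polarizability has dropped out of the exponent.

The weakness of this argument is that these occupations are smaller than any power of $1/n$, so that the neglected terms might easily overwhelm them. We shall need to control the exact state.

\section{Dressing the three-dimensional Lorentz atom}
\label{sec:lorentz}

For harmonic binding, isotropic or not, the Hamiltonian (\ref{H}) separates along the principal axes and the ground state is a product of three factors. With the charge and mass absorbed into $g$, each factor is the ground state of
\begin{equation}
H=\tfrac12p^2+\tfrac12\Omega^2x^2+x\int_0^\infty g\,(b+b^\dagger)\,d\omega+H_f .
\end{equation}
Assumption (ii) becomes $\omega_0^2\equiv\Omega^2-2\kappa>0$, which is the positivity condition of \cite{BCC}. If the self-energy is retained, then $\omega_0$ is the trap frequency and the condition always holds.

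The inverse of the exact polarizability at imaginary frequency $i\xi$ is
\begin{equation}
D(\xi)=\xi^2+\Omega^2-\int_0^\infty\frac{2\omega g^2(\omega)}{\omega^2+\xi^2}\,d\omega .
\end{equation}
We put $\lambda(\xi)=\ln[D(\xi)/(\xi^2+\Omega^2)]$ and define
\begin{align}
F(z)&=(z+\Omega)\exp\left[\frac z\pi\int_0^\infty\frac{\lambda(\xi)\,d\xi}{z^2+\xi^2}\right],
&\Gamma&=\Omega+\frac1\pi\int_0^\infty\lambda(\xi)\,d\xi ,\nonumber\\
f(\omega)&=\frac{g(\omega)}{F(\omega)},
&K(\omega,\omega')&=\frac{f(\omega)f(\omega')}{\omega+\omega'} .
\label{defs}
\end{align}
The ground-state energy is then $\Gamma/2$. In the position representation for the electron, the normalized ground state is
\begin{equation}
\label{state}
\Psi(x)=P_0^{1/2}\Big(\frac\Gamma\pi\Big)^{1/4}
\exp\left[-\frac{\Gamma x^2}{2}-x\int f(\omega)b^\dagger(\omega)\,d\omega
+\frac12\iint K(\omega,\omega')b^\dagger(\omega)b^\dagger(\omega')\,d\omega\,d\omega'\right]|{\rm vac}\rangle .
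\end{equation}
The constant $P_0$ is the probability that no virtual photon is present, and is given by
\begin{equation}
\label{P0}
\ln P_0=-\frac12\int_0^\infty\frac{\theta^2(t)-e^{-2\Gamma t}}{t}\,dt ,
\qquad
\theta(t)=e^{-\Omega t}-\frac t\pi\int_0^\infty\lambda(\xi)\cos\xi t\,d\xi .
\end{equation}
The whole distribution of the photon number $N$ follows from the generating function
\begin{equation}
\label{fcs}
\langle z^N\rangle=P_0\,\det(1-z^2K^2)^{-1/2}
\left[1-\frac z\Gamma\langle f,(1-zK)^{-1}f\rangle\right]^{-1/2},\qquad 0\le z\le1 ,
\end{equation}
with one such factor for each axis.

These expressions are derived in Appendices \ref{app:state} and \ref{app:norm}. The idea of obtaining the exponent by factorizing the response function comes from earlier work on oscillator models \cite{Antoniou,Karpov}. We have not found (\ref{P0}) or (\ref{fcs}) elsewhere, although the first resembles Kac's formula for Wiener-Hopf determinants \cite{Kac}. As $F(0)^{-2}=\omega_0^{-2}$ is the static polarizability, the exact pair amplitude $K$ reduces to (\ref{pair}) at low frequencies.

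\section{The dressed ground state of a general atom}

We now return to the general Hamiltonian (\ref{H}), for which the ground state need not be Gaussian. The properties we require are governed by the exact spectrum of the dipole fluctuations,
\begin{equation}
\mu_{ik}(I)=\langle d_i\Psi,\mathbf 1_I(L)\,d_k\Psi\rangle ,
\end{equation}
where $\mathbf 1_I(L)$ projects onto excitation energies in the set $I$. This is a positive matrix-valued measure, and we denote its trace by $\bar\mu$. The total weight of $\bar\mu$ is finite by (\ref{form}). Any weight at zero frequency is due to a permanent dipole. The static polarizability is $\alpha_{ik}(0)=\int_{\nu>0}\nu^{-1}(\mu_{ik}+\mu_{ki})(d\nu)$.

\subsection{The virtual photons}

The commutator $[b_i(\omega),H]=\omega b_i(\omega)+g(\omega)d_i$ leads to the standard pull-through formula \cite{BFS,Gerard}. For a product of $k$ operators $b_{(l)}=b_{i_l}(\omega_l)$ of total frequency $\varpi$, it reads
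\begin{equation}
\label{pull}
b_{(1)}\cdots b_{(k)}\Psi=-\sum_{l=1}^kg(\omega_l)\,(L+\varpi)^{-1}d_{i_l}\prod_{m\ne l}b_{(m)}\Psi .
\end{equation}
The case $k=1$ gives the one-photon density matrix,
\begin{equation}
\label{gamma}
\gamma_{ik}(\omega,\omega')=\langle b_i^\dagger(\omega)b_k(\omega')\rangle
=\int e_\nu(\omega)e_\nu(\omega')\,\mu_{ik}(d\nu),
\qquad e_\nu(\omega)=\frac{g(\omega)}{\omega+\nu}.
\end{equation}
For the Lorentz atom, its diagonal is the spectral density found in \cite{BCC}. Its eigenfunctions are the natural modes of the cloud, and its eigenvalues $\bar n_1\ge\bar n_2\ge\cdots$ are their mean photon numbers.

The higher cases limit the fluctuations of the total photon number $N$. Let $\rho(\omega)=\omega^{-1}+\omega^{-1/2}$. From (\ref{form}) we have
\[
\|(L+\varpi)^{-1}d_i\|\le C\rho(\varpi)\le C\rho(\omega_l)\,(\omega_l/\varpi)^{1/2}.
\]
Because $\sum_l(\omega_l/\varpi)^{1/2}\le\sqrt k$, induction shows that the norm of (\ref{pull}) is at most $C^k\sqrt{k!}\prod_lg(\omega_l)\rho(\omega_l)$. The function $g\rho$ is square integrable, so the $k$th factorial moment of $N$ is at most $C^kk!$. It follows that
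\begin{equation}
\label{expN}
\langle e^{cN}\rangle<\infty\quad\text{for some }c>0 .
\end{equation}

\subsection{Low-frequency dipole fluctuations}

An atom that followed the vacuum field adiabatically would have a dipole spectrum proportional to $g^2(\nu)$. For a two-level system this behaviour is known as the Shiba relation \cite{Sassetti}. We need rigorous bounds of this kind for a general atom at any coupling. The upper bound, proved in Appendix \ref{app:upper}, is
\begin{equation}
\label{muup}
\bar\mu\big((0,\nu]\big)\le C\nu^{s+1}\qquad\text{for all }\nu>0 .
\end{equation}
The lower bound is proved in Appendix \ref{app:lower}. It states that there is a bounded set $G$ of frequencies such that
\begin{equation}
\label{mulow}
\mu(d\nu)\ge c\,\nu^s\mathbf 1_G(\nu)\,d\nu ,
\qquad
\big|(0,\nu)\setminus G\big|\le C\nu^{s+1}.
\end{equation}
The first of these is a matrix inequality, with the identity understood on the right. The second says that $G$ omits a vanishing fraction of the low frequencies.

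\subsection{The modes of the cloud}

We call a state an $M$-mode state if all of its photons lie in some $M$-dimensional space $S$ of mode functions. It may contain any number of photons, entangled in any way with the atom. Let $\delta_M$ be the infimum of $1-|\langle\Phi,\Psi\rangle|^2$ over all choices of $S$ and all normalized $M$-mode states $\Phi$. Our main result is the following.

\emph{Under assumptions (i)--(iii), as $M\to\infty$,}
\begin{equation}
\label{main}
\ln\delta_M=-2\pi\sqrt{\frac{2sM}{r}}+O(\ln M),
\qquad
\ln\bar n_M=-2\pi\sqrt{\frac{2sM}{r}}+O(\ln M).
\end{equation}
In free space $r=s=3$ and the leading term is $-2\pi\sqrt{2M}$. Equivalently, the number of modes that is necessary and sufficient to represent the dressed atom with infidelity $\epsilon$ is
\begin{equation}
\label{count}
M(\epsilon)=\frac{1+o(1)}{8\pi^2}\,\ln^2\frac1\epsilon .
\end{equation}
For the one-dimensional model of \cite{BCC}, the leading term in (\ref{main}) is $-2\pi\sqrt{6M}$.

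Modes that achieve this rate can be written down without any knowledge of the atom. Choose an integer $n$, define $\Lambda$ by (\ref{Lambda}), and set
\begin{equation}
\label{nodes}
w_j=\exp\big[-a(\sqrt n-\sqrt j)\big],\qquad a=\pi\sqrt{2/s},\qquad j=1,\dots,n .
\end{equation}
In each of the $r$ continua we take the following functions, restricted to $0<\omega<n$:
\begin{equation}
\label{modes}
\frac{g(\omega)}{\omega+2n^2w_j}\quad(1\le j\le n),
\qquad
g(\omega)\,\omega^l\quad(-1\le l<\lceil2\Lambda\rceil).
\end{equation}
There are $rn+O(\sqrt n)$ of these in all.

To prove (\ref{main}), let $N_\perp$ count the photons in modes orthogonal to $S$. We show in Appendix \ref{app:count} that (\ref{muup}) and (\ref{mulow}) imply, respectively, for large $n$,
\begin{align}
\langle N_\perp\rangle&\le n^Ce^{-2\Lambda}\quad\text{when $S$ is spanned by (\ref{modes})},\label{up}\\
\bar n_{rn}&\ge n^{-C}e^{-2\Lambda}.\label{low}
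\end{align}
For any $S$ of dimension $M$, the best approximation to $\Psi$ is its normalized projection onto $N_\perp=0$. The infidelity $\delta(S)$ is therefore the probability that $N_\perp\ge1$, and
\begin{equation}
\label{chain}
\max\{\delta(S),\,\bar n_{M+1}\}\le\langle N_\perp\rangle\le M\delta(S)+Ce^{-cM}.
\end{equation}
The bound on $\bar n_{M+1}$ is the min-max principle applied to $\gamma$. The last inequality follows on separating the events $N\le M$ and $N>M$ and using (\ref{expN}). Combining (\ref{chain}) with (\ref{up}) gives both upper bounds in (\ref{main}), and combining it with (\ref{low}) gives both lower bounds. In each case we take $n=M/r+O(\sqrt M)$, for which $\Lambda=\pi\sqrt{2sM/r}+O(1)$.

\section{Conclusion}

The Lorentz atom was offered in \cite{BCC} as a qualitative guide to the dressing of more realistic atoms. We have found that in one respect it is quantitatively correct. For every atom satisfying our assumptions, the occupations of the modes of the cloud decay with the same leading exponent, which is fixed by the low-frequency behaviour of the vacuum field and the number of dipole components. One family of modes represents all of these ground states at the optimal rate. For harmonic binding we also have the normalized state and its photon statistics explicitly.

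The limits of the analysis should be kept in mind. The law (\ref{main}) is asymptotic, and its correction term depends on the atom, the coupling and the cutoff, so it does not fix the occupations of the first few modes. For an anharmonic atom we have identified the modes that support the state, but have no closed form for the amplitudes within them. The photons counted are those of the dipole gauge, as in \cite{BCC}, and other gauges define other photons \cite{Stokes}. Finally, we have excluded ionization by confining the atom. The leading term is independent of the trap, and so we expect it to hold for an untrapped atom as well, but we have not proved this.

\appendix

\section{Derivation of the ground state (\ref{state})}
\label{app:state}

We have $\xi^2+\omega_0^2\le D\le\xi^2+\Omega^2$. The functions $\lambda$ and $\lambda'$ are bounded, and are $O(\xi^{-4})$ at infinity. It follows that $F$ is analytic for ${\rm Re}\,z>0$ and continuous up to the imaginary axis, and that $F/(z+\Omega)$ is bounded and bounded away from zero there. The Poisson formula gives
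\[
F(i\xi)F(-i\xi)=D(\xi),\qquad F(0)=\omega_0,\qquad F(\omega)\ge\omega+\omega_0\quad(\omega>0).
\]
Consider $Y(z)=F(z)+\int gf\,(\omega+z)^{-1}d\omega$, which is analytic for ${\rm Re}\,z>0$. On the imaginary axis the factorization allows us to write
\[
Y(z)=\frac1{F(-z)}\left[\Omega^2-z^2-\int\frac{g^2\,d\omega}{\omega-z}\right]
+\int\frac{g^2}{\omega+z}\left[\frac1{F(\omega)}-\frac1{F(-z)}\right]d\omega .
\]
The right-hand side is analytic for ${\rm Re}\,z<0$, as the singularity at $z=-\omega$ is removable. Because $1/F$ is bounded, the maximum principle bounds the last integrand by $Cg^2/\omega$. Thus $Y$ is entire and grows at most linearly. Its behaviour for large positive $z$ identifies it as $z+\Gamma$, so that
\begin{equation}
\label{Feq}
F(z)=z+\Gamma-\int_0^\infty\frac{g(\omega)f(\omega)}{\omega+z}\,d\omega .
\end{equation}

We now apply $H$ to (\ref{state}), with $b$ acting as $\delta/\delta b^\dagger$. The result is $\frac12\Gamma\Psi$ provided that the terms in $b^\dagger b^\dagger$, $xb^\dagger$ and $x^2$ vanish. This requires
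\[
(\omega+\omega')K(\omega,\omega')=f(\omega)f(\omega'),\qquad
(\omega+\Gamma)f=g+Kg,\qquad
\Gamma^2=\Omega^2-2\langle g,f\rangle .
\]
The first is the definition of $K$, and the second is (\ref{Feq}) at $z=\omega$. The third follows on inserting (\ref{Feq}) into $F(i\xi)F(-i\xi)=D(\xi)$ and letting $\xi\to\infty$.

To check that the state is normalizable, we note that $K$ is a positive trace-class operator with a non-negative kernel. Partial fractions and (\ref{Feq}) give
\[
(1-K)\frac g\omega=f+\omega_0\frac f\omega .
\]
Taking the inner product with a non-negative leading eigenfunction of $K$ shows that $\|K\|<1$. Hence $(1-K)^{-1}$ preserves positivity, so that $(1-K)^{-1}f\le g/\omega$ and
\[
\langle f,(1-K)^{-1}f\rangle\le\langle f,g/\omega\rangle=\Gamma-\omega_0<\Gamma .
\]
For one mode and real $\beta$ and $k$, the squared norm of $\exp(\beta b^\dagger+\frac12kb^{\dagger2})|{\rm vac}\rangle$ is $(1-k^2)^{-1/2}e^{\beta^2/(1-k)}$. We apply this in the eigenbasis of $K$ and integrate over $x$. The integral converges by the last inequality. The operator $z^{N/2}$ replaces $f$ by $\sqrt z f$ and $K$ by $zK$, so the same calculation gives (\ref{fcs}). Finally, in the field-coordinate representation $\Psi$ is a positive Gaussian. It cannot be orthogonal to the unique positive ground state, and so it is that state.

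\section{Derivation of the normalization (\ref{P0})}
\label{app:norm}

Let a dot denote $\partial/\partial(\Omega^2)$ at fixed $g$, and let $\mathcal N=P_0^{1/2}(\Gamma/\pi)^{1/4}$. The quantities $\Gamma$, $f$ and $K$ are differentiable in $\Omega^2$, the last two in the $L^2$ norm. Thus $\dot\Psi$ is $\Psi$ multiplied by a quadratic polynomial in $x$ and $b^\dagger$, with constant term $\dot{\mathcal N}/\mathcal N$. For vectors of this form the constant term is a continuous functional, as it can be read from the no-photon component. Differentiating the eigenvalue equation and using $\langle\Psi,\dot\Psi\rangle=0$ gives
\begin{equation}
\label{dot}
\dot\Psi=-\frac12\int_0^\infty e^{-tL}\big(x^2-\langle x^2\rangle\big)\Psi\,dt .
\end{equation}
For a polynomial $R$ we have $L(R\Psi)=(\mathcal LR)\Psi$, where
\[
\mathcal L=-\frac12\partial_x^2+\Big(\Gamma x+\int fb^\dagger d\omega\Big)\partial_x
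+\int d\omega\,(\omega b^\dagger+gx)\frac{\delta}{\delta b^\dagger}.
\]
It follows that $e^{-t\mathcal L}x=u(t)x+\int v_tb^\dagger d\omega$, with $\partial_tu=-\Gamma u-\langle g,v\rangle$ and $\partial_tv=-fu-\omega v$. By (\ref{Feq}), the Laplace transform of $u$ is $1/F$. We also have $e^{-t\mathcal L}x^2=(e^{-t\mathcal L}x)^2+\int_0^tu^2dt'$. The integrand of (\ref{dot}) tends to zero at large $t$, so its constant term is $-\int_t^\infty u^2dt'$. Therefore
\[
\frac{\dot P_0}{P_0}=\int_0^\infty t\,u^2(t)\,dt-\frac{\dot\Gamma}{2\Gamma}.
\]

The function $\theta$ is square integrable, because $\lambda'$ is, and (\ref{defs}) shows that its Laplace transform is $F'/F$. That of $tu$ is $F'/F^2$. Parseval's theorem then gives
\[
\int_0^\infty tu^2dt=\frac1{2\pi}\int_{-\infty}^\infty\frac{F'(i\xi)}{F(i\xi)}\frac{d\xi}{D(\xi)}=\int_0^\infty\theta X\,dt,
\qquad X(t)=\frac1\pi\int_0^\infty\frac{\cos\xi t}{D(\xi)}\,d\xi .
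\]
Direct differentiation gives $\dot\theta=-tX$, and so the two sides of (\ref{P0}) have the same derivative.

It remains to compare them as $\Omega\to\infty$. In this limit $f\le g/\omega_0\to0$, and (\ref{fcs}) at $z=1$ shows that $P_0\to1$. Writing $\theta=e^{-\Omega t}-t\zeta(t)$, we find that the right-hand side of (\ref{P0}) is
\[
-\frac12\int_0^\infty t\zeta^2dt+\int_0^\infty e^{-\Omega t}\zeta\,dt-\frac12\ln\frac\Gamma\Omega .
\]
This also tends to zero, because $\lambda\to0$ in $L^1$ and $L^2$ and $\lambda'\to0$ in $L^2$.

\section{Derivation of the upper bound (\ref{muup})}
\label{app:upper}

We use an infrared cutoff, in the manner of \cite{BFS,Gerard,BFP}. For $\sigma\ge0$, let $H_\sigma$ be the Hamiltonian with the modes $\omega<\sigma$ removed. Let $E_\sigma$ be its lowest energy and put $L_\sigma=H_\sigma-E_\sigma$. The bound (\ref{form}) holds uniformly in $\sigma$, and all constants in this appendix are independent of the cutoffs.

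For $0\le\sigma<\tau$, with $\tau$ small, we write
\[
H_\sigma-E_\tau=A+V,\qquad A=L_\tau+H_{\rm soft},\qquad V=\sum_id_i\phi_i .
\]
Here $H_{\rm soft}$ is the energy of the modes between $\sigma$ and $\tau$, and $\phi_i=\int_\sigma^\tau g\,(b_i+b_i^\dagger)\,d\omega$. The usual bounds on creation and annihilation operators, together with (\ref{form}), give
\begin{equation}
\label{soft}
\|\phi_i(H_{\rm soft}+\tau)^{-1/2}\|\le C\tau^{s/2},
\qquad
\|V(A+1)^{-1/2}(A+\tau)^{-1/2}\|\le C\tau^{s/2}.
\end{equation}
In particular, $A+V$ has the same domain as $A$. Completing the square gives $\pm V\le\frac12H_{\rm soft}+C\tau^s(L_\tau+1)$, and trial states with no soft photons give $E_\sigma\le E_\tau$. Consequently
\begin{equation}
\label{energy}
0\le E_\tau-E_\sigma\le C\tau^s,\qquad A\le2L_\sigma+C\tau^s .
\end{equation}

\subsection{A gap at arbitrary coupling}

We first recall why, for $\tau>0$, the spectral subspace $L_\tau<\tau/2$ is finite-dimensional \cite{BFS}. Round each frequency down to the nearest value $\tau(1+\epsilon)^k$. This lowers the Hamiltonian and, by (\ref{form}), changes its lowest energy by at most $C\epsilon$. In each frequency bin only one mode per component is now coupled, namely $g$ restricted to that bin. The atom and these modes have a Hamiltonian with compact resolvent, while a photon in any other mode costs at least $\tau$. By the min-max principle, $L_\tau$ has no essential spectrum below $\tau-C\epsilon$.

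Now let $\sigma>0$ and let $\Phi$ be a normalized eigenvector of $L_\sigma$ with eigenvalue $e<\sigma/2$. We regard it as a state of the full system, with the removed modes empty. For $\omega\ge\sigma$ the pull-through formula gives
\[
\|b_i(\omega)\Phi\|=g(\omega)\,\|(L_\sigma-e+\omega)^{-1}d_i\Phi\|\le Cg(\omega)/\omega .
\]
The probability of finding a photon below $\tau$ is thus at most $C\tau^{s-1}$. By (\ref{energy}), the probability that $L_\tau\ge\tau/2$ is at most $2\sigma/\tau+C\tau^{s-1}$. Hence $\Phi$ lies within squared distance $2\sigma/\tau+C\tau^{s-1}$ of a finite-dimensional space that depends only on $\tau$.

As $\tau$ is arbitrary, any sequence of such vectors with $\sigma\to0$ has a subsequence converging in norm. Their mean energies tend to $E$, so the limit is a ground state of $H$. This proves that a ground state exists. If there were two orthonormal such vectors for arbitrarily small $\sigma$, we would obtain two orthonormal ground states, contrary to (iii). We conclude that, for all sufficiently small $\sigma>0$, $H_\sigma$ has a unique ground state $\Psi_\sigma$ and a gap of at least $\sigma/2$.

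\subsection{The low-energy weight of the dipole}

Let $\bar\mu_\sigma$ be the dipole spectrum of $\Psi_\sigma$, with $\Psi_0=\Psi$. For $\tau>0$ we define
\[
\chi_\tau^2=\int_{\nu>0}\nu^{-2}\,\bar\mu_\tau(d\nu),
\]
which is at most $C/\tau^2$ because of the gap. For $0\le\sigma<\tau$, let $P$ be the projector onto $\Psi_\tau$, acting as the identity on the soft modes. We put $Q=1-P$ and $\Pi=\mathbf 1_{[0,\tau/4]}(L_\sigma)$, and estimate $q=\|Q\Pi\|$.

On the range of $Q$ we have $A\ge\tau/2$. On the range of $\Pi$ we have $|H_\sigma-E_\tau|\le\tau/4$ for small $\tau$, by (\ref{energy}). Since $Q$ commutes with $A$,
\[
Q\Pi=A^{-1}Q\Pi\,(H_\sigma-E_\tau)-A^{-1}QV\,Q\Pi-\sum_iA^{-1}Qd_iP\,\phi_i\Pi .
\]
The first term has norm at most $q/2$. By (\ref{soft}), the second has norm at most $C\tau^{(s-1)/2}q$, which is at most $q/4$ for small $\tau$. In the third, $\|A^{-1}Qd_iP\|\le\chi_\tau$, while (\ref{soft}) and (\ref{energy}) give $\|\phi_i\Pi\|\le C\tau^{(s+1)/2}$. Therefore $q\le C\chi_\tau\tau^{(s+1)/2}$.

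Set $\tilde d_i=d_i-\langle\Psi_\tau,d_i\Psi_\tau\rangle$, so that $P\tilde d_iP=0$. Then
\[
\Pi\tilde d_i\Psi_\sigma=\Pi Q\,\tilde d_i\Psi_\sigma+\Pi P\tilde d_i\,Q\Psi_\sigma ,
\]
and both terms have norm at most $Cq$. Subtracting a constant from $d_i$ does not alter its spectrum at positive frequencies, and so
\begin{equation}
\label{boot}
\bar\mu_\sigma\big((0,\tau/4]\big)\le C\chi_\tau^2\,\tau^{s+1}.
\end{equation}

This inequality can be used to bound $\chi$ itself. We write $\chi_\sigma^2=2\int\bar\mu_\sigma((0,\nu])\,\nu^{-3}d\nu$ and fix a small $\tau_0$. The integrand vanishes for $\nu<\sigma/2$. We use (\ref{boot}) with $\tau=4\nu$ for $\sigma/2\le\nu\le\tau_0/4$, and the bound on the total weight for larger $\nu$. The result is
\[
\chi_\sigma^2\le C\tau_0^{-2}+C\tau_0^{s-1}\sup_{\sigma\le\tau\le\tau_0}\chi_\tau^2 ,\qquad 0<\sigma\le\tau_0 .
\]
Choose $\tau_0$ so that $C\tau_0^{s-1}\le\frac12$, and take the supremum over $\sigma_0\le\sigma\le\tau_0$, which is finite for every $\sigma_0>0$. This gives $\chi_\sigma^2\le2C\tau_0^{-2}$, uniformly in $\sigma$. Equation (\ref{boot}) with $\sigma=0$ now proves (\ref{muup}) for small $\nu$. For the remaining $\nu$ it holds because $\bar\mu$ is finite. In particular, $\int_{\nu>0}\nu^{-2}\bar\mu(d\nu)$ and $\alpha(0)$ are finite.

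\section{Derivation of the lower bound (\ref{mulow})}
\label{app:lower}

The idea is that the dipole spectrum includes the contribution of the one-photon scattering states. For a mode function $h=(h_1,\dots,h_r)$, define $Th=\sum_i\int h_ib_i^\dagger\,d\omega\,\Psi$. Then $\|T\|^2\le1+\langle N\rangle$ and, for $h$ of compact support,
\begin{equation}
\label{LT}
LTh=T\omega h+\sum_i\langle g,h_i\rangle\,d_i\Psi .
\end{equation}
We restrict $h$ to an interval $(0,\omega_1)$ on which $g^2\ge c\,\omega^s$. Consider the dense set of $h$ for which $gh$ is smooth and compactly supported. For these, (\ref{LT}) shows that the time derivative of $e^{-itL}Te^{it\omega}h$ is integrable. The strong limit $W=\lim_{t\to\infty}e^{-itL}Te^{it\omega}$ therefore exists. It satisfies $\|W\|\le\|T\|$ and $\mathbf 1_I(L)W=W\mathbf 1_I(\omega)$.

The operator $W$ is also the strong limit, as $\epsilon\to0$, of $W_\epsilon=\epsilon\int_0^\infty e^{-\epsilon t}e^{-itL}Te^{it\omega}dt$. Integration by parts gives
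\[
W_\epsilon h=Th-\sum_i\int g h_i\,(L-\omega-i\epsilon)^{-1}d_i\Psi\,d\omega .
\]
We take the inner product with $d_k\Psi$ and use (\ref{pull}) in the first term. In the limit we find
\begin{equation}
(W^\dagger d_k\Psi)_i(\omega)=-g(\omega)\,\alpha_{ki}^*(\omega),
\qquad
\alpha_{ki}(\omega)=\int_{\nu>0}\left[\frac{\mu_{ki}(d\nu)}{\nu-\omega-i0}+\frac{\mu_{ik}(d\nu)}{\nu+\omega}\right].
\end{equation}
The contributions from $\nu=0$ have cancelled. We have also used the fact that the weak limit of a bounded sequence in $L^2$ agrees with its almost-everywhere limit. For any vector $v$ and any $I\subset(0,\omega_1)$, it follows that
\begin{equation}
\label{optical}
v^\dagger\mu(I)v=\Big\|\mathbf 1_I(L)\sum_kv_kd_k\Psi\Big\|^2
\ge\|T\|^{-2}\int_Ig^2(\omega)\,|\alpha^\dagger(\omega)v|^2\,d\omega .
\end{equation}

It remains to show that $\alpha(\omega)$ is close to $\alpha(0)$ at most low frequencies. We use the weak-type inequality of Kolmogorov and Loomis \cite{Loomis}: for a complex measure $m$ of total variation $\|m\|$, the boundary value $\int m(d\nu)/(\nu-\omega-i0)$ exists almost everywhere, and exceeds $\beta$ in modulus on a set of measure at most $C\|m\|/\beta$.

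Let $\tau/2\le\omega\le\tau$ and divide the integrals in $\alpha(\omega)-\alpha(0)$ at $\nu=2\tau$. The range $\nu>2\tau$ contributes $O(\tau)$, because $\int_{\nu>0}\nu^{-2}\bar\mu(d\nu)$ is finite. In the range $\nu\le2\tau$, the terms with denominators $\nu$ and $\nu+\omega$ contribute $O(\tau^s)$, by (\ref{muup}). The remaining term is the transform of a measure of total variation $O(\tau^{s+1})$. It can therefore exceed a fixed constant only on a set of measure $O(\tau^{s+1})$.

We define $G$ to be the set of $\omega<\omega_1$ for which $\|\alpha(\omega)-\alpha(0)\|$ is at most half the smallest eigenvalue of $\alpha(0)$. Summing over dyadic values of $\tau$ gives the second part of (\ref{mulow}), and (\ref{optical}) gives the first.

\section{Derivation of the bounds (\ref{up}) and (\ref{low})}
\label{app:count}

For kernels of the type (\ref{pair}) with regular weights, the leading eigenvalue asymptotics go back to Widom \cite{Widom}. Our measure $\mu$ is known only through (\ref{muup}) and (\ref{mulow}), and so we argue directly. The rational functions we use are of the kind introduced by Newman and Ganelius \cite{Newman,Ganelius}, with the tapered spacing of nodes discussed in \cite{TNW}. Their relation to Cauchy kernels is described in \cite{BT}.

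\subsection{Two product estimates}

With the nodes (\ref{nodes}), let
\[
B(w)=\prod_{j=1}^n\frac{w-w_j}{w+w_j},\qquad B_j=\prod_{l\ne j}\frac{w_j-w_l}{w_j+w_l}.
\]
We shall show that, for large $n$,
\begin{equation}
\label{B}
w_j^sB_j^2\ge c\,e^{-\Lambda},
\qquad
w^sB^2(w)\le n^Ce^{-\Lambda}\quad(0<w\le1/n).
\end{equation}
The function $\ell(u)=\ln\coth(|u|/2)$ decreases with $|u|$, and its integral over the real line is $\pi^2/2$. Writing $w=e^{-a(\sqrt n-y)}$, we have
\[
w^s=e^{-\Lambda+2\pi^2y/a},\qquad
-\ln|B(w)|=\sum_j\ell\big(a(y-\sqrt j)\big),\qquad
\int_{-\infty}^\infty2t\,\ell\big(a(y-t)\big)\,dt=\frac{\pi^2y}{a}.
\]
To estimate $B_j$, we bound each term of the sum by the integral over the adjacent unit interval on the side nearer to $j$. This gives
\[
-\ln|B_j|\le\int_0^\infty\ell\big(a(\sqrt j-\sqrt v)\big)\,dv
\le\int_{-\infty}^\infty2(\sqrt j+|t|)\,\ell(at)\,dt=\frac{\pi^2\sqrt j}{a}+C ,
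\]
which is the first inequality in (\ref{B}).

The second is immediate for $y<0$, because $|B|\le1$. For $y\ge0$ we compare each term with the adjacent unit interval on the side further from $y^2$. The sum is then at least $\int_0^n\ell(a(y-\sqrt v))\,dv$, less the integral over one unit interval containing $y^2$. The latter is $O(\ln n)$, since $\ell(u)\le\ln(1+2/|u|)$ and $|y-\sqrt v|\ge|y^2-v|/(2\sqrt n)$. We now substitute $v=t^2$. Extending the range to negative $t$ only lowers the integral. Extending it beyond $\sqrt n$ adds $O(1)$, because $a(\sqrt n-y)\ge\ln n$ and $\ell(u)=O(e^{-u})$. Hence $-\ln|B|\ge\pi^2y/a-C\ln n$, as required.

\subsection{Sufficiency of the modes (\ref{modes})}

By (\ref{gamma}), $\langle N_\perp\rangle$ is the integral, with respect to $\bar\mu$, of the squared distance from $e_\nu$ to the span of the functions (\ref{modes}). The part of $e_\nu$ with $\omega>n$ contributes at most $Ce^{-cn}$, so we need consider only $\omega<n$.

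For $\nu=0$ the function $e_\nu$ is one of our modes. For $\nu>2n$ we expand it in powers of $\omega/\nu$ and keep $\lceil2\Lambda\rceil$ terms. The squared error is at most $C4^{-2\Lambda}\le Ce^{-2\Lambda}$.

For $0<\nu\le2n$, put $\tilde B(\omega)=B(\omega/2n^2)$. Because $\tilde B(-\nu)\tilde B(\nu)=1$, the expression $[1-\tilde B(\omega)\tilde B(\nu)]/(\omega+\nu)$ is a linear combination of the functions $1/(\omega+2n^2w_j)$. Subtracting $g$ times this expression from $e_\nu$ leaves $g(\omega)\tilde B(\omega)\tilde B(\nu)/(\omega+\nu)$. As $(\omega+\nu)^2\ge4\omega\nu$, the contribution to $\langle N_\perp\rangle$ is at most
\[
\frac14\int_0^n\frac{\tilde B^2(\omega)}{\omega}\,g^2(\omega)\,d\omega
\int_{(0,2n]}\frac{\tilde B^2(\nu)}{\nu}\,\bar\mu(d\nu).
\]
By (i), (\ref{muup}) and (\ref{B}), a dyadic interval at frequency $\tau$ contributes at most $C\min(\tau^s,n^Ce^{-\Lambda})$ to either integral. The intervals with $\tau^s<e^{-\Lambda}$ form a geometric series, and there are $O(\sqrt n)$ others. Each integral is therefore at most $n^Ce^{-\Lambda}$, which proves (\ref{up}).

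\subsection{Necessity}

Let $K_G$ be the positive operator on $L^2(G)$ with kernel $(\omega\nu)^{s/2}/(\omega+\nu)$, and let $k_n$ be its $n$th largest eigenvalue. Take an $r$-component function $\tilde h$ supported in $G$ and put $h=\omega^{s/2}\tilde h/g$, so that $\|h\|\le C\|\tilde h\|$. Equations (\ref{gamma}) and (\ref{mulow}) give $\langle h,\gamma h\rangle\ge c\sum_i\|K_G\tilde h_i\|^2$. The min-max principle then yields
\begin{equation}
\label{nk}
\bar n_{rn}\ge c\,k_n^2 .
\end{equation}

Put $y_j=n^{-3}w_j$ and $I_j=G\cap[y_j,(1+n^{-2})y_j]$. The ratio of neighbouring nodes is at least $1+a/(2\sqrt n)$, so these sets are disjoint for large $n$. By (\ref{mulow}) they also satisfy $|I_j|\ge y_j/2n^2$. The functions $\varphi_j=\omega^{-s/2}\mathbf 1_{I_j}/|I_j|$ are thus orthogonal, with $\|\varphi_j\|^2\le2n^2y_j^{-s-1}$. The matrix element $\mathcal C_{jl}=\langle\varphi_j,K_G\varphi_l\rangle$ is the average of $1/(\omega_j+\nu_l)$ over independent, uniformly distributed points $\omega_j\in I_j$ and $\nu_l\in I_l$.

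A determinant is linear in each row and in each column. The determinant and principal minors of $\mathcal C$ are therefore averages of Cauchy determinants, and all of these are positive. By Cauchy's formula, before averaging, the ratio of the minor omitting $j$ to the full determinant is
\[
(\omega_j+\nu_j)\prod_{l\ne j}\frac{(\omega_j+\nu_l)(\omega_l+\nu_j)}{(\omega_j-\omega_l)(\nu_j-\nu_l)}\le\frac{Cy_j}{B_j^2}.
\]
The inequality holds because each factor is within a relative error $O(n^{-3/2})$ of its value at the nodes. The same bound must hold for the ratio of the averages, which is $(\mathcal C^{-1})_{jj}$.

We now compress $K_G$ to the span of the $\varphi_j$ and bound the norm of the inverse by its trace. With the aid of (\ref{B}) we obtain
\[
\frac1{k_n}\le\sum_{j=1}^n\|\varphi_j\|^2(\mathcal C^{-1})_{jj}
\le Cn^2\sum_{j=1}^n\frac1{y_j^sB_j^2}\le Cn^{3+3s}e^{\Lambda}.
\]
Together with (\ref{nk}), this proves (\ref{low}).

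\end{document}
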